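\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\def\bbC{\mathbb C}
\def\bbP{\mathbb P}
\def\bbQ{\mathbb Q}
\def\Res{\operatorname{Res}}
\def\Alb{\operatorname{Alb}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\begin{document}

\title{On the Formality of Hypersurface Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the complements of hypersurfaces in $\bbP^n$ are all formal if and only if $n\leq 3$. From dimension four on, the failure is universal: every complex variety has a dense Zariski open subset, none of whose nonempty Zariski open subsets is formal. The same is true of irregular threefolds, while small affine open subsets of a threefold with $h^{1,0}=h^{2,0}=0$ are formal.
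\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

A manifold is \emph{formal} if its de Rham algebra is connected to its cohomology ring by a chain of quasi-isomorphisms of commutative differential graded algebras. Smooth projective varieties are formal \cite{DGMS75}, but smooth open varieties need not be \cite{Mor78}. For open subsets of projective space there are several positive results. Complements of hyperplane arrangements are formal by the work of Brieskorn \cite{Bri73}. Kohno showed that every hypersurface complement is $1$-formal \cite{Koh83}. M\u{a}cinic \cite{Mac10} and Cogolludo-Agust\'in and Matei \cite{CM12} proved that complements of plane curves are formal. These results lead to the following question.

\begin{Question}\label{mainques}
For which $n$ is the complement of every hypersurface in $\bbP^n$ formal? Does a smooth variety at least have arbitrarily small formal Zariski open subsets?
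\end{Question}

For large $n$ the first part has a negative answer, which one can extract from the non-formal subspace arrangements of Denham and Suciu \cite{DS07}. Indeed, if $Z\subset\bbC^m$ is defined by $f_1,\ldots,f_k$, then $\{\sum t_if_i\neq 0\}\subset\bbC^{m+k}$ is homotopy equivalent to $(\bbC^m\setminus Z)\times\bbC^*$. This does not locate the threshold, and it does not address the second part. The difficulty there is that obstructions to formality tend to disappear when divisors are removed. For example, a $\bbC^*$-bundle of nonzero degree over an elliptic curve is not formal, but it becomes formal after deleting one fibre.

We answer both parts of the question. To our knowledge the case $n=3$, the example in dimension four and the answer to the second part are new. Throughout, varieties are irreducible and defined over $\bbC$, open subsets of varieties are nonempty and Zariski open unless stated otherwise, and cohomology has complex coefficients. Formality over $\bbC$ is equivalent to formality over $\bbQ$ (\cite{Sul77}, \S12).

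\begin{Theorem}\label{main1}
\begin{enumerate}
\item For $n\leq 3$, the complement of any hypersurface in $\bbP^n$ is formal.
\item Let $g(x,y)=y^2-x^3+x$, and let $U_0\subset\bbC^4$ be defined by
$$x_1x_2\,(x_1^2-x_2^2)\,g(x_1,y_1)\,g(x_2,y_2)\neq 0.$$
There are classes of degrees $1,2,2$ on $U_0$ whose triple Massey product is defined, and is nonzero on every open subset of $U_0$. In particular $U_0\times\bbC^{n-4}$ is a non-formal hypersurface complement in $\bbP^n$ for every $n\geq 4$.
\end{enumerate}
\end{Theorem}

We call a smooth variety $X$ \emph{generically non-formal} if it has an open subset $U$ such that no open subset of $U$ is formal. This is a birational property.

\begin{Theorem}\label{main2}
Every smooth variety of dimension at least $4$ is generically non-formal.
\end{Theorem}

In dimension three the answer depends on the variety.

\begin{Theorem}\label{main3}
Let $X$ be a smooth projective threefold.
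\begin{enumerate}
\item If $h^{1,0}(X)=h^{2,0}(X)=0$, then $X$ has an open subset all of whose affine open subsets are formal.
\item If $h^{1,0}(X)>0$, then $X$ is generically non-formal.
\end{enumerate}
\end{Theorem}

Generically non-formal varieties first occur in dimension two (Corollary \ref{surfaces}). We do not classify them among irregular surfaces, or among threefolds with $h^{1,0}=0<h^{2,0}$.

There is a parallel problem in Galois cohomology. Hopkins and Wickelgren \cite{HW15} asked whether the mod $2$ cochain algebra of a field is always formal, and Merkurjev and Scavia \cite{MS25} constructed, for every prime $p$, fields containing $\bbC$ whose mod $p$ cochain algebra is not. Our results concern coefficients of characteristic $0$, and they neither imply nor follow from theirs. With these coefficients, formality fails for \emph{every} function field over $\bbC$ of transcendence degree at least $4$ (Remark \ref{genericpoint}).

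Section 2 recalls what we need about Massey products, weights and residues. The positive statements are proved in section 3. In section 4 we construct a Massey product on a fibred surface which survives the removal of arbitrary curves. Section 5 shows how to trade a curve for a plane containing it, and section 6 deduces the negative statements.

\section{Preliminaries}

\subsection{Massey Products}
We use a simple case of May's matric Massey products \cite{May69}. A \emph{triple} on a manifold $M$ consists of classes
$$u\in H^1(M),\qquad v=(v_1,\ldots,v_r)\in H^p(M)^r,\qquad w=(w_1,\ldots,w_r)\in H^q(M)^r.$$
Its product is \emph{defined} if $uv_i=0$ for all $i$ and $\sum v_iw_i=0$. In that case represent the classes by closed forms, denoted by the same letters, and choose forms $P_i$ and $Q$ with
$$dP_i=u\wedge v_i,\qquad dQ=\sum v_i\wedge w_i.$$
The form
\begin{equation}\label{rep}
\theta=\sum P_i\wedge w_i+u\wedge Q
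\end{equation}
is closed, and the product is its class
$$\langle u,v,w\rangle\in H^{p+q}(M)\Big/\Bigl(\sum H^p(M)\,w_i+u\,H^{p+q-1}(M)\Bigr),$$
which does not depend on the choices. The subspace in the denominator is called the indeterminacy. For $r=1$ this is the usual triple Massey product.

The construction is natural for morphisms of differential graded algebras and invariant under quasi-isomorphisms. Thus all products vanish on a formal manifold. Moreover, a product is nonzero as soon as the product of the pulled back triple under some smooth map is nonzero.

\begin{Definition}
A triple on a smooth variety $V$ is \emph{persistent} if its product is defined on some open subset of $V$, and is nonzero on every open subset on which it is defined.
\end{Definition}

A variety with a persistent triple on some open subset is generically non-formal.

\begin{Lemma}\label{dominant}
If $h:V'\rightarrow V$ is a dominant morphism of smooth varieties, then the pullback of a persistent triple is persistent.
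\end{Lemma}

\begin{proof}
The product of the pulled back triple is clearly defined on some open subset. Suppose it is defined and zero on an open subset $U'\subset V'$. Take the closure in $U'$ of a closed point of the generic fibre of $U'\rightarrow V$. After shrinking it we obtain a subvariety $Z\subset U'$ which is finite and \'etale, of degree $e$ say, over an open subset $U\subset V$ on which the product is defined.

The product vanishes on $Z$. So, using representatives of $u,v_i,w_i$ pulled back from $U$, we can choose $P_i$ and $Q$ on $Z$ such that \eqref{rep} is exact. Summation over the sheets of $Z\rightarrow U$, divided by $e$, commutes with $d$, is linear over the forms on $U$, and sends $1$ to $1$. Applying it to $P_i$ and $Q$ shows that the product vanishes on $U$, a contradiction.
\end{proof}

\subsection{Weights}
Let $U$ be a smooth variety. The weights of $H^k(U)$ lie between $k$ and $2k$, and the lowest part $W_kH^k(U)$ is the image of $H^k(X)$ for any smooth compactification $X$ of $U$ (\cite{Del71}, 3.2.15 and 3.2.17). The weights can also be seen at the level of cochains.

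\begin{Theorem}[\cite{Mor78}, \S9]\label{morgan}
The de Rham algebra of $U$ is quasi-isomorphic to a commutative differential graded algebra $G$, with $G^0=\bbC$, which has a second grading by weight. Weights add under multiplication and are preserved by the differential, and the induced grading on cohomology splits the weight filtration.
\end{Theorem}

We also use homotopy transfer \cite{CG08,Kad09}. A contraction of a commutative differential graded algebra onto its cohomology $H$ gives $H$ the structure of a $C_\infty$-algebra quasi-isomorphic to the original one. The operation $m_r:H^{\otimes r}\rightarrow H$ has degree $2-r$, and is a sum of compositions of the multiplication with the maps of the contraction. If $m_r=0$ for all $r\geq 3$, then the algebra is formal.

\subsection{Residues}
Let $t$ be a regular function on a smooth variety $V$, with $dt\neq0$ along $D=\{t=0\}$. There is an exact sequence
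\begin{equation}\label{gysin}
H^k(V)\longrightarrow H^k(V\setminus D)\xrightarrow{\ \Res\ }H^{k-1}(D)\longrightarrow H^{k+1}(V).
\end{equation}
The residue commutes with pullback by smooth morphisms, and $\Res(w\,\theta)=w|_D\Res\theta$ for $w\in H^*(V)$.

Let $K\subset D$ be open and relatively compact in the classical topology. For small $\varepsilon$ there is a $C^\infty$ embedding $\psi:K\times\{|s|\leq\varepsilon\}\rightarrow V$ with $\psi(k,0)=k$ and $t\circ\psi=s$. We call its restriction $\varphi:K\times S^1\rightarrow V\setminus D$ to $|s|=\varepsilon$ a \emph{tube} over $K$. If $\sigma$ is the standard generator of $H^1(S^1)$, then
\begin{equation}\label{tube}
\varphi^*\theta=\theta_0+(\Res\theta)|_K\,\sigma\qquad\text{for some }\theta_0\in H^k(K).
\end{equation}

Two further facts will be used without comment. Every smooth variety $D$ contains such a subset $K$ for which $K\rightarrow D$ is a homotopy equivalence, for instance a large sublevel set of a smooth proper semialgebraic function $D\rightarrow[0,\infty)$. An affine variety has no cohomology in degrees greater than its dimension.

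\section{Formality in Dimension Three}

In this section we prove the first parts of Theorems \ref{main1} and \ref{main3}. The method of excluding higher operations by weights is due to Morgan \cite{Mor78}. See \cite{Dup16,CH20} for the case of pure cohomology. The cohomology in our situation is not pure, but it is close enough.

\begin{Proposition}\label{weights}
Let $U$ be a smooth variety with $W_1H^1(U)=0$, $W_2H^2(U)=0$ and $H^k(U)=0$ for $k\geq4$. Then $U$ is formal.
\end{Proposition}

\begin{proof}
Let $G$ be as in Theorem \ref{morgan}. Choose a contraction of the ideal $G^{>0}$ onto $H^{>0}(U)$ separately in each weight. The transferred operations then preserve weights.

Define the \emph{excess} of a class of degree $k$ and weight $j$ to be $2k-j$. Every nonzero homogeneous class has excess at least $0$. By hypothesis, classes of degree $1$ have excess $0$ and classes of degree $2$ have excess at most $1$. Since $m_r$ has degree $2-r$, the excess of its value is the total excess of its arguments minus $2(r-2)$.

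Let $r\geq3$, and suppose that $m_r$ is nonzero on homogeneous classes of degrees $k_1,\ldots,k_r\geq1$. The value has degree $2+\sum(k_i-1)\leq3$. So at most one argument has degree $2$, and the others have degree $1$. The value therefore has excess at most $1-2(r-2)<0$, which is impossible. Hence $m_r=0$ for $r\geq3$, and $G=\bbC\oplus G^{>0}$ is formal.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1}(1) and \ref{main3}(1)]
The complement $U$ of a hypersurface in $\bbP^n$ is affine, and the hyperplane class vanishes on it. Hence $W_kH^k(U)=0$ for all $k>0$, and Proposition \ref{weights} applies when $n\leq3$.

If $X$ is a threefold with $h^{1,0}=h^{2,0}=0$, then $H^1(X)=0$. By the Lefschetz theorem on $(1,1)$-classes, $H^2(X)$ is spanned by the classes of finitely many divisors. The proposition applies to every affine open subset disjoint from these divisors.
\end{proof}

\begin{Remark}
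For a hypersurface complement of any dimension, classes of degree $k>0$ have excess at most $k-1$. The same count shows that $m_r$ takes no nonzero value in $H^d$ for $d<2r-2$. So the product in Theorem \ref{main1}(2) lies in the lowest possible degree.
\end{Remark}

\section{A Persistent Product on Fibred Surfaces}

Removing a divisor can kill a product of classes of degree one, and so create Massey products. This is the source of the non-formality of configuration spaces of elliptic curves found by Bezrukavnikov \cite{Bez94}. We add a logarithmic form from the base of a fibration, which gives a product that no further divisor can kill.

\begin{Proposition}\label{key}
Let $\pi:S\rightarrow C$ be a surjective morphism from a smooth projective surface to a smooth projective curve. Let $x$ be a nonconstant rational function on $C$, and let $C^\circ$ be the complement of its zeros and poles. Let $b_1,\ldots,b_r\in H^1(C)$ be linearly independent, and let $a_1,\ldots,a_r\in H^1(S)$. Assume that
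\begin{enumerate}
\item $\xi=\sum\pi^*b_i\cdot a_i$ is a complex linear combination of divisor classes,
\item $a_1$ has nonzero restriction to some smooth fibre $F$ of $\pi$.
\end{enumerate}
Then the triple $(\pi^*(dx/x),\pi^*b,a)$ on $\pi^{-1}(C^\circ)$ is persistent.
\end{Proposition}

\begin{proof}
Call an irreducible curve in $S$ \emph{vertical} if $\pi$ contracts it, and \emph{horizontal} otherwise. We first show that $\xi$ is not a combination of classes of vertical curves. Choose $b_0\in H^1(C)$ with $\int_Cb_0b_i=\delta_{i1}$ for $1\leq i\leq r$. The product of $\pi^*b_0$ with the class of any vertical curve is zero, whereas $\pi^*b_0\cdot\xi=[F]\,a_1$. Write $a_1=\omega_1+\overline{\omega}_2$ with $\omega_1,\omega_2$ holomorphic $1$-forms on $S$. By (2),
$$\sqrt{-1}\int_Fa_1\wedge(\overline{\omega}_1-\omega_2)=\sqrt{-1}\int_F(\omega_1\wedge\overline{\omega}_1+\omega_2\wedge\overline{\omega}_2)>0.$$
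Hence $[F]\,a_1\neq0$, which proves the claim.

Represent $b_i$ and $a_i$ by closed $C^\infty$ forms on $C$ and $S$. Put $u=\pi^*(dx/x)$ and $\Xi=\sum\pi^*b_i\wedge a_i$. Since $H^2(C^\circ)=0$, there are $1$-forms $P_i$ on $\pi^{-1}(C^\circ)$ with $dP_i=u\wedge\pi^*b_i$. By (1) the class $\xi$ vanishes on some open subset, so the product is defined on some open subset of $\pi^{-1}(C^\circ)$.

Suppose that the product is defined and zero on an open subset $U\subset\pi^{-1}(C^\circ)$. Choose $Q$ on $U$ with $dQ=\Xi$. After changing $Q$ by a closed form, we may assume that
\begin{equation}\label{zero}
\theta=\sum P_i\wedge a_i+u\wedge Q\quad\text{is cohomologous on $U$ to}\quad\sum\gamma_i\wedge a_i
\end{equation}
for some closed $1$-forms $\gamma_i$ on $U$.

Let $Z=S\setminus U$, and let $D_1,\ldots,D_l$ be the irreducible curves contained in $Z$. Their classes form a basis of $H^2(S,U)\cong H_2(Z)$. The pair $(\Xi,Q)$ is a relative cocycle, so it defines a class $\sum c_k[D_k]\in H^2(S,U)$, whose image in $H^2(S)$ is $\xi$. By the first paragraph, $c_k\neq0$ for some horizontal $D_k$. Fix such a $k$.

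The function $x\circ\pi$ has a zero on the normalization of $D_k$. Let $\lambda$ be the image in $D_k$ of a small circle around this zero. It consists of smooth points of $Z$, lies in $\pi^{-1}(C^\circ)$, and is contractible in $S$. Thus
$$\int_\lambda u\neq0,\qquad\int_\lambda a_i=0\quad\text{for all }i.$$
Let $N\subset\pi^{-1}(C^\circ)$ be a solid torus formed by small discs transverse to $D_k$ at the points of $\lambda$. Its boundary $T$ lies in $U$. Each $a_i$ is exact on $N$, so \eqref{zero} gives $\int_T\theta=0$.

On the other hand, the forms $P_i\wedge a_i$ are smooth on $N$. By Stokes' theorem,
$$\int_T\theta=\int_Nu\wedge\Xi+\int_Tu\wedge Q.$$
The right hand side is the value on $[N,T]$ of the relative cocycle $(u\wedge\Xi,-u\wedge Q)$. This cocycle represents the product of $u\in H^1(N)$ with $(\Xi,Q)\in H^2(N,T)$, and the latter class is $c_k$ times the Thom class of the disc bundle $N\rightarrow\lambda$. Hence
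$$\int_T\theta=\pm\,c_k\int_\lambda u\neq0,$$
a contradiction.
\end{proof}

\begin{Corollary}\label{surfaces}
Let $C$ be a smooth projective curve of positive genus. Any smooth variety with a dominant rational map to $C\times C$ is generically non-formal.
\end{Corollary}

\begin{proof}
The class of the diagonal minus the classes of the two fibres has the form $\sum b_i\times a_i$, where $(b_i)$ and $(a_i)$ are bases of $H^1(C)$. Apply Proposition \ref{key} to the first projection, and then Lemma \ref{dominant}.
\end{proof}

\section{From Curves to Planes}

The classes $b_i$ and $a_i$ above have weight $1$, and a hypersurface complement has no such classes. We replace them by classes of degree $2$ on the complement of a plane curve.

Fix a smooth projective curve $C$ and a nonconstant rational function $x$ on it. Write $\bbC(C)=\bbC(x)[y]/(g)$, where $g\in\bbC[x,y]$ is monic in $y$. Choose an open subset $A\subset\bbC^*$ such that
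$$\Gamma=\{g=0\}\subset A\times\bbC$$
is smooth. Then $\Gamma$ is an open subset of $C$, finite over $A$. Put
$$Y=(A\times\bbC)\setminus\Gamma.$$
As $A\times\bbC$ has no cohomology in degrees $2$ and $3$, the residue $H^2(Y)\rightarrow H^1(\Gamma)$ is an isomorphism by \eqref{gysin}. For $b\in H^1(C)$, let $\widetilde b\in H^2(Y)$ be the class with residue $b|_\Gamma$. Since $Y$ is an affine surface,
\begin{equation}\label{first}
(dx/x)\cdot\widetilde b=0\quad\text{in }H^3(Y).
\end{equation}

The first lemma below says that replacing $b$ by $\widetilde b$ keeps products defined. It is the topological counterpart of the argument behind Milnor's exact sequence for a rational function field \cite{Mil70}. The second lemma says that the replacement keeps products nonzero.

\begin{Lemma}\label{vanishing}
Let $V$ be a smooth variety, $w_i\in H^q(V)$ and $b_i\in H^1(C)$.
\begin{enumerate}
\item If $\sum b_i\times w_i$ vanishes on an open subset of $\Gamma\times V$, then $\sum\widetilde b_i\times w_i$ vanishes on an open subset of $Y\times V$.
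\item Suppose that $\dim V\leq q$, and let $W\subset A\times V$ be an affine open subset. If $\sum b_i\times w_i$ vanishes on the preimage of $W$ in $\Gamma\times V$, then $\sum\widetilde b_i\times w_i$ vanishes on the preimage of $W$ in $Y\times V$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The map $\Gamma\times V\rightarrow A\times V$ is finite. So in case (1), as in case (2), there is an open subset $W\subset A\times V$ such that $\sum b_i\times w_i$ vanishes on its preimage $D$. Here $D$ is the smooth divisor $\{g=0\}$ in $W\times\bbC$, and its complement is the preimage of $W$ in $Y\times V$. On this complement the class $\eta=\sum\widetilde b_i\times w_i$ has residue $\pm\sum b_i\times w_i=0$. By \eqref{gysin} it is pulled back from a class
$$\eta_0\in H^{q+2}(W\times\bbC)=H^{q+2}(W).$$
In case (2) this group is zero, since $W$ is affine of dimension at most $q+1$.

In case (1), choose $c\in\bbC$ such that $g(x,c)$ is not identically zero, and let $W'\subset W$ be defined by $g(x,c)\neq0$. The equation $y=c$ gives a section $W'\rightarrow Y\times V$, which pulls $\eta$ back to $\eta_0|_{W'}$. Its projection to $Y$ factors through an affine curve, on which every $\widetilde b_i$ vanishes. Hence $\eta_0|_{W'}=0$, and $\eta$ vanishes on the preimage of $W'$.
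\end{proof}

\begin{Lemma}\label{lifting}
Let $h:V\rightarrow A\times\bbC$ be a smooth morphism of varieties such that $D=h^{-1}(\Gamma)$ is nonempty and connected. Let $u\in H^1(V)$, $z\in H^q(V)^r$ and $b\in H^1(C)^r$.
\begin{enumerate}
\item Suppose that $(u|_D,h^*b,z|_D)$ is persistent on $D$. If the product of $(u,h^*\widetilde b,z)$ is defined on some open subset of $V\setminus D$, then this triple is persistent.
\item The same holds for the triples $(u|_D,z|_D,h^*b)$ and $(u,z,h^*\widetilde b)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $U\subset V\setminus D$ be an open subset on which the product is defined, and let $Z$ be the union of the irreducible components of $V\setminus U$ other than $D$. Choose an open subset $D^\circ\subset D\setminus Z$ on which the product of the triple on $D$ is defined. Choose a classically open, relatively compact $K\subset D^\circ$ whose inclusion is a homotopy equivalence. That product is then nonzero on $K$.

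Let $\varphi$ be a tube over $K$ for the function $t=g\circ h$. If its radius is small, then its image misses $Z$ and so lies in $U$. It suffices to show that the product of the pulled back triple on $K\times S^1$ is nonzero.

The classes $u$ and $z_i$ extend across $D$, so they pull back to their restrictions to $K$. Next we claim that
$$\varphi^*h^*\widetilde b_i=(h^*b_i)|_K\,\sigma.$$
Choose a classically open, relatively compact $K'\subset\Gamma$ containing the closure of $h(K)$. For small radius, $h\circ\varphi$ factors through a tube $K'\times S^1\rightarrow Y$ for $g$. The resulting map $K\times S^1\rightarrow K'\times S^1$ preserves the second coordinate, and shrinking the radius to zero shows that it is homotopic to $h|_K\times\mathrm{id}$. Since $H^2(K')=0$, formula \eqref{tube} says that $\widetilde b_i$ pulls back to $b_i\sigma$ on $K'\times S^1$. This proves the claim.

Let $P_i$, $Q$ and $\theta$ be forms as in \eqref{rep} for the triple on $K$, and represent $\sigma$ by the angular form. In case (1), we can use $P_i\wedge\sigma$ and $(-1)^qQ\wedge\sigma$ for the pulled back triple, whose product is then represented by $(-1)^q\theta\wedge\sigma$. In case (2), we can use $P_i$ and $Q\wedge\sigma$, and the product is represented by $\theta\wedge\sigma$.

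Now $H^*(K\times S^1)=H^*(K)\oplus H^*(K)\,\sigma$. In either case, the coefficient of $\sigma$ in any element of the indeterminacy on $K\times S^1$ belongs to the indeterminacy on $K$. The class of $\theta$ does not belong to it, so the product on $K\times S^1$ is nonzero.
\end{proof}

\section{Generically Non-formal Varieties}

We now prove the remaining statements. The example in dimension four comes from the square of an elliptic curve, with both factors replaced by planes.

\begin{proof}[Proof of Theorem \ref{main1}(2)]
In section 5 take $g=y^2-x^3+x$ and $A=\bbC^*$. Then $C$ is an elliptic curve, and
$$U_0=\{x_1^2\neq x_2^2\}\subset Y\times Y.$$
Let $b\in H^1(C)$ be the class of a nonzero holomorphic form, and let $a$ be its complex conjugate. On the products below, $u=dx_1/x_1$, $b$ and $\widetilde b$ are pulled back from the first factor, and $a$ and $\widetilde a$ from the second.

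The curve $C$ has the automorphism $(x,y)\mapsto(-x,\sqrt{-1}\,y)$, which does not act on $H^1(C)$ by a scalar. So its graph, the diagonal and the two fibres have linearly independent classes in $H^{1,1}(C\times C)$. This space has dimension $4$, hence these classes span it. In particular $ba$ is a combination of them. It follows from Proposition \ref{key} that $(u,b,a)$ is persistent on $\Gamma\times\Gamma$.

The graph and the diagonal lie in $\{x_1^2=x_2^2\}$, and the two fibres can be taken outside $\Gamma\times\Gamma$. So $ba$ vanishes on $\{x_1^2\neq x_2^2\}\subset\Gamma\times\Gamma$. Apply Lemma \ref{vanishing}(2) to the second factor, with $V=\Gamma$, $q=1$ and $W=\{x_1^2\neq x_2^2\}$. We get
$$b\,\widetilde a=0\quad\text{on }\{x_1^2\neq x_2^2\}\subset\Gamma\times Y.$$
Apply it again to the first factor, with $V=Y$ and $q=2$. We get
$$\widetilde b\,\widetilde a=0\quad\text{on }U_0.$$
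Also $ub=0$ because $H^2(\Gamma)=0$, and $u\widetilde b=0$ by \eqref{first}. Thus $\langle u,b,\widetilde a\rangle$ is defined on an open subset of $\Gamma\times Y$, and $\langle u,\widetilde b,\widetilde a\rangle$ is defined on $U_0$.

By Lemma \ref{lifting}(2), applied to the projection $\Gamma\times(A\times\bbC)\rightarrow A\times\bbC$, the triple $(u,b,\widetilde a)$ is persistent on $\Gamma\times Y$. By Lemma \ref{lifting}(1), applied to the projection $(A\times\bbC)\times Y\rightarrow A\times\bbC$, the triple $(u,\widetilde b,\widetilde a)$ is persistent on $Y\times Y$. Its product is therefore nonzero on every open subset of $U_0$.

Finally, $U_0\times\bbC^{n-4}$ is homotopy equivalent to $U_0$. It is the complement in $\bbP^n$ of a hypersurface containing the hyperplane at infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Four algebraically independent rational functions on the variety give a dominant morphism from an open subset of it to $U_0$. Apply Lemma \ref{dominant}.
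\end{proof}

On an irregular threefold, classes of weight $1$ are already available, and only one curve has to be replaced by a plane.

\begin{proof}[Proof of Theorem \ref{main3}(2)]
Embed $X$ in a projective space, and let $C\subset X$ be its intersection with two general hyperplanes. By the Lefschetz hyperplane theorem, $H^1(X)\rightarrow H^1(C)$ is injective. Let $\Theta$ be an ample class on $\Alb(X)$, let $\mu$ be the addition map of $\Alb(X)$, and let $p_1,p_2$ be the projections. Pull back $\mu^*\Theta-p_1^*\Theta-p_2^*\Theta$ to $C\times X$. Since $\Theta$ is a nondegenerate alternating form, the result is a divisor class
$$\xi=\sum b_i\times a_i,$$
where $(a_i)$ is a basis of $H^1(X)$ and the $b_i\in H^1(C)$ are linearly independent.

Choose $x$, $g$, $A$, $\Gamma$ and $Y$ for the curve $C$ as in section 5. By Lemma \ref{vanishing}(1), the class $\sum\widetilde b_i\times a_i$ vanishes on an open subset $O\subset Y\times X$. Fix a point $p_0\in\Gamma$, take general linear forms $s_0,s_1,s_2$, and consider the rational map
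$$h=(s_1/s_0,\,s_2/s_0):X\dashrightarrow\bbC^2.$$
The value of $h$ at any given point of $X$ is general, so the graph of $h$ meets $O$. For $p\in\Gamma$ put
$$F_p=\{s_1-x(p)s_0=s_2-y(p)s_0=0\}\subset X.$$
The two hyperplanes defining $F_{p_0}$ are general. Hence they meet $X$ transversally in a connected curve not contained in $\{s_0=0\}$, and $H^1(X)\rightarrow H^1(F_{p_0})$ is injective. The curves $F_p$ form a smooth projective family over a Zariski neighbourhood of $p_0$, so the same properties hold for general $p\in\Gamma$.

Let $V\subset X$ be the open subset on which $s_0\neq0$ and $h$ is smooth with values in $A\times\bbC$. Put $D=V\cap h^{-1}(\Gamma)$. Then $D$ is smooth over $\Gamma$, and its general fibre is $F_p\setminus\{s_0=0\}$. So $D$ is a nonempty connected surface.

Choose a smooth projective compactification $S$ of $D$ on which both $D\rightarrow X$ and $h:D\rightarrow\Gamma$ extend to morphisms, the latter to $\pi:S\rightarrow C$. The class $\sum\pi^*b_i\cdot a_i$ on $S$ is the pullback of $\xi$, so it is a divisor class. A general fibre of $\pi$ maps isomorphically onto a curve $F_p$, so $a_1$ is nonzero on it. Put $u=h^*(dx/x)$. By Proposition \ref{key}, the triple $(u|_D,h^*b,a|_D)$ is persistent on $D$.

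By \eqref{first} and the choice of $O$, the product of $(u,h^*\widetilde b,a)$ is defined on the open subset of $V\setminus D$ over which the graph of $h$ lies in $O$. Lemma \ref{lifting}(1) shows that this triple is persistent, so $X$ is generically non-formal.
\end{proof}

\begin{Remark}\label{genericpoint}
Let $\Omega(\bbC(X))$ be the direct limit of the $C^\infty$ de Rham algebras of the open subsets of $X$. Direct limits are exact, so a product which vanishes in this algebra vanishes on some open subset. A persistent triple therefore gives a nonzero product in it. Thus $\Omega(\bbC(X))$ is not formal if $\dim X\geq4$, or if $X$ is as in Theorem \ref{main3}(2) or Corollary \ref{surfaces}.
\end{Remark}

\end{document}
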